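\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\allowdisplaybreaks[4]

\begin{document}

\title{\bf Classification of Schr\"odinger Operators with\\
Recurrence Relations or Closure Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exceptional and multi-indexed orthogonal polynomials obey recurrence relations
$X(x)\phi_n=\sum_{|k|\le K}r_{n,k}\phi_{n+k}$ with more than three terms.
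We prove the converse for every $K$. A Schr\"odinger operator with analytic
potential has eigenfunctions obeying such a relation if and only if it is a
rational Darboux-Crum deformation of the harmonic oscillator, radial
oscillator, Morse or Darboux-P\"oschl-Teller system. If the $\phi_n$ are a
complete set of bound states, they are given by exceptional Hermite, Laguerre
or Jacobi polynomials. More generally, we find all potentials that satisfy a
closure relation (ad-condition) of any order. The only further solutions are
the soliton potentials and those of Duistermaat and Gr\"unbaum.
\end{abstract}

\section{Introduction}
\label{intro}

The exceptional orthogonal polynomials were found by G\'omez-Ullate, Kamran
and Milson \cite{gkm} and brought into quantum mechanics by Quesne
\cite{quesne}. Multi-step Darboux-Crum transformations then produced the
multi-indexed Laguerre and Jacobi polynomials \cite{gkm2,os25}. These systems
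are complete and solve second order differential equations, but some degrees
are absent and the three term recurrence relation fails.

Odake \cite{rr1} showed that the $M$-indexed polynomials satisfy instead a
$3+2M$ term relation with variable coefficients. He posed the problem of
formulating a converse in the manner of Favard's theorem, and pointed to
generalized closure relations and bispectrality as further directions.
It is now known \cite{stz,duran,mt,gkkm,rr3} that the polynomials, and hence
the eigenfunctions $\phi_n$ of the Hamiltonian $\cH=-\frac{d^2}{dx^2}+U(x)$,
also satisfy relations with constant coefficients,
\begin{equation}
  X(x)\phi_n(x)=\sum_{k=-K}^{K}r_{n,k}\,\phi_{n+k}(x).
  \label{RR}
\end{equation}
The corresponding closure relations, introduced in \cite{rr4}, are
\begin{equation}
  (\ad\cH)^NX=\sum_{i=0}^{N-1}\bigl((\ad\cH)^iX\bigr)R_i(\cH)+R_{-1}(\cH),
  \label{CR}
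\end{equation}
with polynomials $R_i$. They make the Heisenberg equation for $X$ exactly
solvable. We take \eqref{RR} as the hypothesis of the converse. The $3+2M$
term relation for eigenfunctions cannot single out polynomial systems,
because its derivation works for arbitrary seed solutions.

The converse problem is thus to find all Hamiltonians for which \eqref{RR} or
\eqref{CR} holds with some function $X$. It is older than the exceptional
polynomials. Duistermaat and Gr\"unbaum \cite{dg} solved $(\ad\cH)^NX=0$,
which corresponds to a differential equation in the spectral parameter.
Reach \cite{reach} took up the problem for recurrence relations. He derived
ad-conditions from \eqref{RR}, solved the lowest one, and constructed longer
recurrences by Darboux transformations. Odake and Sasaki \cite{os7} solved
\eqref{CR} for $N=2$. Recently Gr\"unbaum \cite{gr} solved several
ad-conditions for equally spaced spectra, up to that of the five term
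recurrence, and proposed these equations as a route to new examples.

Other known results assume that the eigenfunctions are polynomials. This is so
for the Bochner type theorem of Garc\'ia-Ferrero, G\'omez-Ullate and Milson
\cite{ggm}, for the sufficiency of Reach's conditions proved by Bono Parisi,
Gr\"unbaum and Zurri\'an \cite{bgz}, and for the work of Castillo and Shapiro
on the Bochner-Krall problem \cite{cs}.

We solve the converse problem for all $K$ and $N$. Apart from analyticity,
nothing is assumed about the form of $U$, $X$, the eigenvalues or the
eigenfunctions. For bound states, the polynomial form of the eigenfunctions
comes out as a consequence of \eqref{RR}. The main observation is that the
functions satisfying some closure relation form an algebra which is stable
under $Y\mapsto Y'^2$. This forces each pole of $U$ either to have trivial
monodromy or to be a centre of reflection symmetry, and it also controls the
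growth of $U$. The passage from trivial monodromy to Darboux transformations is
known in many cases \cite{dg,chalykh,oblomkov,guw,ggm}; we give one argument
for all the classical potentials.

In section \ref{sec:QM} we describe the potentials that occur and fix the
notation. The three theorems are stated and proved in section \ref{sec:main},
with bound states treated in \S\,\ref{sec:bound}. Section \ref{summary}
collects some consequences and remaining questions. A criterion for soliton
potentials is proved in the Appendix.

\section{Quantum Mechanical Systems and Closure\\ Relations}
\label{sec:QM}

Let $U$ be holomorphic in a disc of the $x$-plane. Other functions are also
taken holomorphic there, and the disc may be shrunk when convenient. To avoid
signs we work with
\begin{equation}
  L\eqdef-\cH=\partial^2-U,\qquad\partial=\frac{d}{dx}.
\end{equation}
Except in Theorem \ref{thm3}, an eigenfunction is any nonzero solution of
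$L\psi=\lambda\psi$.

A polynomial $c(s,t)=\sum c_{ij}s^it^j$ acts on a differential operator $A$ by
\begin{equation}
  c\cdot A\eqdef\sum_{i,j}c_{ij}L^iAL^j.
  \label{act}
\end{equation}
Thus $s-t$ acts as $\ad L$, and $(c\cdot A)\psi=c(L,\lambda)A\psi$ if
$L\psi=\lambda\psi$. We call an identity $c\cdot A=0$ with $c\ne0$ a
{\em closure relation}, and we then call $A$ {\em algebraic}. Applying
$\ad\cH$ to \eqref{CR} gives such an identity. We will often use that the ring
of differential operators has no zero divisors.

\subsection{Darboux-Crum transformations and classical potentials}

The potential $U$ is a {\em Darboux-Crum transform} of $U_0$ if
\begin{equation}
  LA=AL_0,\qquad L_0=\partial^2-U_0,
  \label{int}
\end{equation}
for some differential operator $A\ne0$. The leading coefficient of $A$ is then
constant and $\ker A$ is stable under $L_0$. In terms of a basis
$\tilde\phi_1,\ldots,\tilde\phi_M$ of $\ker A$ and the Wronskian $\text{W}$,
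\begin{equation}
  A\psi\propto\frac{\text{W}[\tilde\phi_1,\ldots,\tilde\phi_M,\psi]}
  {\text{W}[\tilde\phi_1,\ldots,\tilde\phi_M]},\qquad
  U=U_0-2\partial^2\log\text{W}[\tilde\phi_1,\ldots,\tilde\phi_M].
  \label{crum}
\end{equation}
The seeds $\tilde\phi_j$ may be generalized eigenfunctions, and $M=0$ is
allowed. The formal transpose satisfies $L_0A^\dagger=A^\dagger L$, so
\eqref{int} defines an equivalence relation. The transforms of constants are
the {\em soliton potentials}.

A {\em sinusoidal coordinate} is a nonconstant function $\eta(x)$ with
$\eta'^2=p(\eta)$, where $\deg p\le2$. Its {\em classical potentials} are
$U_0=q(\eta)/p(\eta)$ with $\deg q\le2$. Up to complex affine changes of $x$
and $\eta$ they are
\begin{alignat}{3}
  \text{harmonic oscillator}:\quad&\eta=x,&\quad&U_0=ax^2+bx+c,\n
  \text{radial oscillator}:\quad&\eta=x^2,&&U_0=ax^2+bx^{-2}+c,\n
  \text{Morse}:\quad&\eta=e^x,&&U_0=ae^{-2x}+be^{-x}+c,\n
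  \text{Darboux-P\"oschl-Teller}:\quad&\eta=\cos2x,&
  &U_0=\frac{a}{\sin^2x}+\frac{b}{\cos^2x}+c.
\end{alignat}
Let $p_2$ and $q_2$ be the coefficients of $\eta^2$ in $p$ and $q$. The pair
$(\eta,U_0)$ is {\em degenerate} if $p_2=q_2=0$. This means $a=0$ in one of
the first two lines, namely the free, Airy and Bessel operators of \cite{dg}.
We call $U$ a {\em rational extension} of the classical pair $(\eta,U_0)$ if
\eqref{int} holds with an operator $A$ that has rational coefficients when
written in the variable $\eta$. Such a transformation factors into first order
steps with quasi-rational seeds \cite[\S3]{ggm}.

\subsection{Apparent poles}

A pole $x_0$ of $U$ is {\em apparent} if all eigenfunctions are meromorphic
there. Put $y=x-x_0$, and let $\cQ_m$ be the ring of holomorphic germs with no
terms $y,y^3,\ldots,y^{2m-1}$. By \cite[Proposition 3.3]{dg}, the pole is
apparent if and only if
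\begin{equation}
  U-m(m+1)y^{-2}\in\cQ_m
  \label{DG}
\end{equation}
for a positive integer $m$, which we call its index. The space
$\cW\eqdef y^{-m}\cQ_m$ consists of the germs containing only the powers
$y^{-m+2i}$ and $y^{m+1+2i}$ ($i\ge0$). The operator
$\partial^2-m(m+1)y^{-2}$ sends $y^k$ to $(k+m)(k-m-1)y^{k-2}$, so
$L\cW\subset\cW$. If the lowest power $y^k$ of a germ is not one of those
listed, then $L^j$ applied to it has order exactly $k-2j$. Hence, for a
meromorphic germ $f$,
\begin{equation}
  f\in\cW\iff\text{the pole orders of $L^jf$ ($j\ge0$) are bounded}.
  \label{Wchar}
\end{equation}

\section{Classification}
\label{sec:main}

We will prove the following three results.

\begin{thm}\label{thm1}
The following conditions on $U$ are equivalent.
\begin{itemize}
\item[\rm(a)] There are a nonconstant function $X$ and an integer $N$ such
that, for infinitely many $\lambda$, some eigenfunction $\psi$ with eigenvalue
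$\lambda$ satisfies $f(L)(X\psi)=0$ for a monic polynomial $f$ of degree $N$,
which may depend on $\lambda$.
\item[\rm(b)] Some nonconstant function $X$ satisfies a closure relation.
\item[\rm(c)] $U$ is a soliton potential or a rational extension of a
classical pair.
\end{itemize}
\end{thm}

Condition (a) says that $X\psi$ is a sum of boundedly many generalized
eigenfunctions, counted with multiplicity. It follows from \eqref{RR}. It also
follows from any differential-difference equation in the spectral parameter,
$X(x)\psi(x,k)=\sum_jb_j(k)(\partial_k^{n_j}\psi)(x,\sigma_j(k))$, with
finitely many arbitrary maps $\sigma_j$.

\begin{thm}\label{thm2}
There are linearly independent eigenfunctions $\phi_0,\phi_1,\ldots$, a
nonconstant function $X$ and an integer $K$ such that \eqref{RR} holds for all
$n\ge K$, if and only if $U$ is a rational extension of a non-degenerate
classical pair.
\end{thm}

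\begin{thm}\label{thm3}
Let $U$ be real and analytic on an open interval $I$. Let $\cH$ be
self-adjoint in $L^2(I)$ with separated boundary conditions, with discrete
spectrum $\mathcal{E}_0<\mathcal{E}_1<\cdots$ and eigenfunctions $\phi_n$.
Suppose that \eqref{RR} holds for all $n\ge0$, with $X$ nonconstant and
$\phi_n=0$ for $n<0$. Then, after a real affine change of $x$,
\begin{equation}
  \phi_n(x)=\frac{\Phi(x)}{\Xi(\eta(x))}\,P_n\bigl(\eta(x)\bigr),
\end{equation}
where $(I,\eta,\Phi)$ is one of
\begin{equation}
  \bigl(\mathbb{R},\,x,\,e^{-\frac12x^2}\bigr),\quad
  \bigl((0,\infty),\,x^2,\,x^ge^{-\frac12x^2}\bigr),\quad
  \bigl((0,\tfrac\pi2),\,\cos2x,\,\sin^gx\cos^hx\bigr)
  \label{three}
\end{equation}
with $g,h>-\frac12$. Here $\Xi$, $P_n$ and $X$ are polynomials in $\eta$. The
degrees of the $P_n$ are distinct and omit only finitely many non-negative
integers. Thus the $P_n$ are classical or exceptional Hermite, Laguerre or
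Jacobi orthogonal polynomials.
\end{thm}

\subsection{The algebra of closure relations}
\label{sec:alg}

\begin{lem}\label{lem:ab}
Conditions {\rm(a)} and {\rm(b)} are equivalent, with the same $X$.
\end{lem}

\begin{proof}
If $c\cdot X=0$, then $c(L,\lambda)X\psi=0$, which gives (a).

Assume (a). On $\ker(L-\lambda)$ the operator $f(L)X$ acts as $a+b\partial$,
where $a$ and $b$ are functions of $x$ depending polynomially on $\lambda$ and
the coefficients of $f$. It multiplies the Wronskian of two solutions by
$a(a+b')-b\bigl(a'+(U+\lambda)b\bigr)$. So it kills a nonzero solution exactly
when this expression vanishes for all $x$. The pairs $(\lambda,f)$ with this
property therefore form an algebraic subset of $\C^{N+1}$. By (a), this set
contains an irreducible curve on which $\lambda$ is not constant.

The triples $(s,\lambda,f)$ with $(\lambda,f)$ on the curve and $f(s)=0$ form a
set of dimension one. Hence some polynomial $c_0(s,\lambda)\ne0$ vanishes on
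it, and $f(s)$ divides $c_0(s,\lambda)^N$ along the curve. The operator
$c_0^N\cdot X$ thus kills eigenfunctions with infinitely many different
eigenvalues, so it is zero.
\end{proof}

\begin{lem}\label{lem:alg}
The algebraic operators form an algebra containing $L$. Every algebraic
operator of order zero is an exponential polynomial
$\sum_\gamma b_\gamma(x)e^{\gamma x}$, $b_\gamma\in\C[x]$.
\end{lem}

\begin{proof}
Let $c\cdot A=d\cdot B=0$. Then $cd\cdot(A+B)=0$. Factors of $c$ depending on
$t$ alone can be cancelled, after which $c(s,r)$ and $d(r,t)$ are coprime in
$\C[s,r,t]$. The ideal they generate then contains a polynomial $e(s,t)\ne0$.
The map $s^ir^jt^k\mapsto L^iAL^jBL^k$ kills this ideal, so $e\cdot(AB)=0$.

For a function $Y$, write the closure relation as
\begin{equation}
  \sum_{i,n}\rho_{in}\bigl((\ad L)^iY\bigr)L^n=0.
  \label{adform}
\end{equation}
We have $(\ad L)^iY=2^iY^{(i)}\partial^i+\text{lower order}$. The terms with
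$\rho_{in}\ne0$ and $i+2n$ maximal give $\sum\rho_{in}2^iY^{(i)}=0$. This is a
nontrivial differential equation with constant coefficients.
\end{proof}

Now fix a nonconstant function $X$ satisfying a closure relation. If a function
$Y$ is algebraic, so is $Y'^2=\frac12[[L,Y],Y]$. Another algebraic operator is
\begin{equation}
  Z\eqdef\tfrac14[L,X]^2-\tfrac12\bigl(X'^2L+LX'^2\bigr)
  =X'^2U-\tfrac12X'X'''-\tfrac34X''^2.
  \label{Z}
\end{equation}
Let $\Gamma\subset\C$ be the group generated by the frequencies $\gamma$ of $X$
and $Z$. Let $\cR$ be the algebra generated by the $e^{\gamma x}$
($\gamma\in\Gamma$), together with $x$ if $X$ or $Z$ has a nonconstant
coefficient $b_\gamma$. By \eqref{Z}, $U$ lies in the field of fractions of
$\cR$, so it is meromorphic in $\C$. We set
\begin{equation}
  \cX\eqdef\{Y\in\cR:\ Y\text{ satisfies a closure relation}\}.
\end{equation}
This algebra contains $1$, $X$, $Z$ and is stable under $Y\mapsto Y'^2$.

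Let $G$ be the group of pairs $\tau=(a,\chi)$ with
$\chi\in\text{Hom}(\Gamma,\C^\times)$ and $a\in\C$, where $a=0$ if
$x\notin\cR$. It acts on $\cR$ by automorphisms commuting with $\partial$,
\begin{equation}
  f=\sum b_\gamma(x)e^{\gamma x}\ \longmapsto\
  f^\tau=\sum\chi(\gamma)b_\gamma(x+a)e^{\gamma x}.
\end{equation}
Only the identity fixes both $X$ and $Z$. The rule $f(\tau)\eqdef f^\tau(0)$
identifies $\cR$ with the ring of regular functions on $G$, which is a unique
factorization domain. If $\dim G=1$, then $\cR=\C[x]$ or
$\cR=\C[e^{\pm\omega x}]$.

\subsection{Singularities of the potential}
\label{sec:sing}

We use four degree functions on the field of fractions of $\cR$. For each of
them, every $f\ne0$ has a leading term $\bar f$, we have
$\deg f'\le\deg f+\epsilon$, and the term of $f'$ of degree $\deg f+\epsilon$
is $\bar\partial\bar f$, with $\epsilon$ and $\bar\partial$ as follows.
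\begin{itemize}
\item[(i)] The pole order at a point: $\epsilon=1$, $\bar\partial=\partial$.
\item[(ii)] The degree at infinity, if $\cR=\C[x]$: $\epsilon=-1$,
$\bar\partial=\partial$.
\item[(iii)] $\deg_\theta\bigl(r(x)e^{\gamma x}\bigr)=\theta(\gamma)$ for
rational $r$, where $\theta:\Gamma\to\mathbb{R}$ is additive and injective:
$\epsilon=0$, $\bar\partial=\partial$.
\item[(iv)] $\deg_{\theta,\kappa}(x^ae^{\gamma x})=\theta(\gamma)+\kappa a$,
where $\kappa>0$ is such that distinct monomials have distinct degrees:
$\epsilon=0$, $\bar\partial(x^ae^{\gamma x})=\gamma x^ae^{\gamma x}$.
\end{itemize}

\begin{lem}\label{lem:dom}
If $\deg U>2|\epsilon|$, then each nonzero $Y\in\cX$ satisfies
$(\bar U^{1/2}\bar\partial)^i\,\bar Y=0$ for some $i$.
\end{lem}

\begin{proof}
Give $\partial$ the degree $d=\frac12\deg U$. Since $d>\epsilon$, leading terms
of operators multiply as commutative polynomials in a variable $\xi$ standing
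for $\partial$, and $\bar L=\xi^2-\bar U$. The map $\ad L$ raises degrees by at
most $d+\epsilon$. On the terms of top degree it acts as the derivation
$\delta=2\xi\bar\partial+(\bar\partial\bar U)\partial_\xi$.

In \eqref{adform} keep the terms with $\rho_{in}\ne0$ for which
$i(d+\epsilon)+2dn$ is maximal. They give
$\sum\rho_{in}(\delta^i\bar Y)\bar L^n=0$, and each $n$ occurs at most once
because $d+\epsilon>0$. Divide by the lowest power of $\bar L$ and put
$\xi=\bar U^{1/2}$. A single term remains, and $\delta$ becomes
$2\bar U^{1/2}\bar\partial$.
\end{proof}

\begin{lem}\label{lem:even}
Let an algebra of holomorphic germs at $0$ contain the constants and be stable
under $Y\mapsto Y'^2$. If all its nonzero elements have even order at $0$,
then all its elements are even functions.
\end{lem}

\begin{proof}
Otherwise it contains $Y=x^m+\cdots$, with $m\ge2$ even, whose odd part begins
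with $\alpha x^{m+d}$, $\alpha\ne0$, $d>0$. Choose $Y$ with $d$ minimal. The
element $(Y'/m)^m-Y^{m-1}$ has order greater than $m(m-1)$. Its odd part begins
with $\alpha\bigl((m+d)-(m-1)\bigr)x^{m(m-1)+d}\ne0$. This contradicts the
minimality of $d$.
\end{proof}

\begin{lem}\label{lem:pole}
Every pole of $U$ has order at most two. If a pole is not apparent, then $U$
and all elements of $\cX$ are even about it.
\end{lem}

\begin{proof}
Put the pole at $0$ and suppose that its order is $k\ge3$. By Lemma
\ref{lem:dom} for the degree (i), the order at $0$ of each nonzero $Y\in\cX$ is
a multiple of $1+\frac k2$. If $X-X(0)$ has order $m$, then $X'^2$ has order
$2m-2$. So $2$ is a multiple of $1+\frac k2$, which is absurd.

Thus $U=g(g-1)x^{-2}+\sum_{k\ge-1}u_kx^k$ with $\text{Re}\,g\ge\frac12$. The
Frobenius solution $\psi_\lambda=x^g\sum_{n\ge0}a_nx^n$ is given by
\begin{equation}
  a_0=1,\qquad n(n+2g-1)a_n=\lambda a_{n-2}+\sum_{k\ge-1}u_ka_{n-2-k}.
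  \label{frob}
\end{equation}
Here $a_n$ is a polynomial in $\lambda$ of degree at most $\frac n2$, with
equality for even $n$. Hence the coefficient of $\lambda^j$ in $\psi_\lambda$
is a series of order exactly $g+2j$. Consequently
\begin{equation}
  \begin{gathered}
  \text{every nonzero finite linear combination of the $\psi_\mu$}\\
  \text{and their $\mu$-derivatives has order in }g+2\Z_{\ge0}.
  \end{gathered}
  \label{order}
\end{equation}

A second solution with eigenvalue $\mu$ in $x^g\C((x))$ has exponent $1-g$. It
exists only if $n_0=2g-1$ is a positive integer and the right side of the
recursion for that exponent vanishes at $n=n_0$. This obstruction is a
polynomial in $\mu$. For even $n_0$ it has degree exactly $\frac{n_0}{2}$. For
odd $n_0$ it vanishes identically only if the pole is apparent.

Assume that the pole is not apparent. Then, for $\mu$ outside a finite set
$\Sigma$, the kernel of $L-\mu$ in $x^g\C((x))$ is one-dimensional. So the
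kernel of $(L-\mu)^k$ there is spanned by $\partial_\mu^i\psi_\mu$ ($i<k$).
Let $0\ne Y\in\cX$ and $c\cdot Y=0$. After cancelling the factors of $c$ that
depend on $s$ alone, we can choose $\lambda$ such that $c(s,\lambda)$ is
nonzero and has no root in $\Sigma$. From $c(L,\lambda)Y\psi_\lambda=0$ and
\eqref{order}, $Y$ has even order. By Lemma \ref{lem:even} all elements of
$\cX$ are even, and by \eqref{Z} so is $U$.
\end{proof}

\subsection{Rational extensions}
\label{sec:rat}

This subsection does not depend on the fixed function $X$. We call $U$
{\em admissible} for a sinusoidal coordinate $\eta$ if
\begin{itemize}
\item $U$ is a rational function of $\eta$;
\item $p(\eta)U$ is regular at the zeros of $p$ and is $O(\eta^2)$ at infinity;
\item each pole $\eta=\zeta$ of $U$ with $p(\zeta)\ne0$ is apparent.
\end{itemize}
For each such $\zeta$ choose $x_\zeta$ with $\eta(x_\zeta)=\zeta$. Let
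$m_\zeta$ and $\cW_\zeta$ be the index and the space $\cW$ there. Put
$\Xi=\prod_\zeta(\eta-\zeta)^{m_\zeta}$ and $\ell=\deg\Xi$. If $v(\eta)$ is the
sum of the principal parts of $U$ at the points $\zeta$, then
$U_0\eqdef U-v=q/p$ is classical. We define
\begin{equation}
  c_j\eqdef(s-t-j^2p_2)^2-4j^2(p_2t+q_2),\qquad
  C_K\eqdef(s-t)\prod_{j=1}^Kc_j.
  \label{CK}
\end{equation}

With $D=\eta'\partial=p\,\partial_\eta$, consider the operators
\begin{equation}
  A=\sum_i(f_i+g_iD)L_0^i,\qquad f_i,g_i\in\C[\eta,\Xi^{-1}],
  \label{Aform}
\end{equation}
and put $\deg A=\max_i(\deg f_i,1+\deg g_i)$, with degrees taken at
$\eta=\infty$. On these operators $s$ acts as left multiplication by $L$, and
$t$ as right multiplication by $L_0$. Let $\cM$ be the set of those $A$ that
map the holomorphic germs at $x_\zeta$ into $\cW_\zeta$, for every $\zeta$.
The use of such invariant local spaces follows Chalykh \cite{chalykh} and
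Oblomkov \cite{oblomkov}.

\begin{lem}\label{lem:rat}
Let $U$ be admissible.
\begin{itemize}
\item[\rm(1)] If $A\in\cM$ and $\deg A\le K$, then $C_K\cdot A=0$.
\item[\rm(2)] $U$ is a rational extension of $(\eta,U_0)$.
\item[\rm(3)] A polynomial $Y(\eta)$ of degree $K$ satisfies a closure relation
if and only if it lies in $\cQ_{m_\zeta}$ at each $x_\zeta$. In that case
$C_K\cdot Y=0$ in the sense of \eqref{act}.
\end{itemize}
\end{lem}

\begin{proof}
(1) For a function $f$ of $\eta$, direct calculation gives
\begin{align}
  L_0f&=fL_0+2f_\eta D+pf_{\eta\eta}+\tfrac12p_\eta f_\eta,\n
  L_0D&=DL_0+p_\eta L_0+p_2D+q_\eta,\qquad D^2=pL_0+\tfrac12p_\eta D+q.
\end{align}
Also $L=L_0-v$ with $\deg v<0$. So $s$ and $t$ preserve the form \eqref{Aform},
do not raise the degree, and preserve $\cM$. If $\deg A\le j$, the terms of
degree $j$ in $A$ are a combination of $\eta^j$ and $\eta^{j-1}D$ over $\C[t]$.
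Modulo lower degree, $s$ acts on them by
\begin{align*}
  \eta^j&\mapsto(t+j^2p_2)\cdot\eta^j+2j\,\eta^{j-1}D,\\
  \eta^{j-1}D&\mapsto2j(p_2t+q_2)\cdot\eta^j+(t+j^2p_2)\cdot\eta^{j-1}D.
\end{align*}
This matrix has characteristic polynomial $c_j$, and for $j=0$ it is the scalar
$t$. By the Cayley-Hamilton theorem, $C_K\cdot A$ has negative degree.

It remains to show that a nonzero $B=b(x)\partial^r+\cdots\in\cM$ has
$\deg B\ge0$. Applying an element of $\cM$ to $1,y,y^2,\ldots$ in turn, with
$y=x-x_\zeta$, shows that its coefficients have poles of order at most
$m_\zeta$ at $x_\zeta$. But
$(s-t)^k\cdot B=2^kb^{(k)}\partial^{r+k}+\cdots$ lies in $\cM$ for every $k$.
So $b$ is regular at each $x_\zeta$. Since $b$ is one of the $f_i$ or
$g_i\eta'$, that $f_i$ or $g_i$ is a nonzero polynomial, and $\deg B\ge0$.

(2) Consider the operators \eqref{Aform} for which $\Xi f_i$ and $\Xi g_i$ are
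polynomials of degrees at most $\ell$ and $\ell-1$. They have degree at most
$0$ and form a free $\C[t]$-module of rank $2\ell+1$. For a holomorphic germ
$h$ at $x_\zeta$, the condition $Ah\in\cW_\zeta$ is the vanishing of $m_\zeta$
Laurent coefficients. As a functional of $h$, each of them is a finite
combination of the values $(L_0^ih)(x_\zeta)$ and $(L_0^ih)'(x_\zeta)$. Such
functionals form a free $\C[t]$-module of rank two. Hence $A\in\cM$ amounts to
$2\ell$ homogeneous linear equations over $\C[t]$, and there is a solution
$A\ne0$. By (1) with $K=0$, it satisfies $LA=AL_0$.

(3) If $Y\in\cQ_{m_\zeta}$ for all $\zeta$, then $YA\in\cM$ for the operator
$A$ of (2). So $(C_K\cdot Y)A=C_K\cdot(YA)=0$. Conversely let $c\cdot Y=0$.
Take $\lambda$ with $c(s,\lambda)\not\equiv0$ and an eigenfunction $\psi$ of
order $-m_\zeta$ at $x_\zeta$. By \eqref{Wchar}, both $\psi$ and $Y\psi$ lie in
$\cW_\zeta$. As $y^{m_\zeta}\psi$ is a unit of $\cQ_{m_\zeta}$, we get
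$Y\in\cQ_{m_\zeta}$.
\end{proof}

We can now prove (c)$\Rightarrow$(b) in Theorem \ref{thm1}. This is the usual
transport of bispectrality along a Darboux transformation
\cite{reach,bhy,kasman}. Let $A$ define a rational extension. There is a
nonconstant polynomial $Q(\eta)$ such that $QA$ has the form \eqref{Aform} with
polynomial $f_i$, $g_i$. These operators form the algebra generated by $\eta$
and $L_0$. It is stable under transposition, and it equals $\cM$ for the
admissible potential $U_0$. By Lemma \ref{lem:rat}(1) for $U_0$, some $C_K$
annihilates $(QA)^\dagger(QA)=A^\dagger Q^2A$. By \eqref{int} this says
$A^\dagger(C_K\cdot Q^2)A=0$, so
\begin{equation}
  C_K\cdot Q^2=0.
  \label{Q2}
\end{equation}

For a soliton potential the seeds in \eqref{crum} are exponential polynomials.
With $Q=x\,\text{W}[\tilde\phi_1,\ldots,\tilde\phi_M]$, so are the coefficients
of $A^\dagger Q^2A$. Now $\partial$ commutes with $L_0$, while $x$ and
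$e^{\gamma x}$ ($\gamma\ne0$) are sinusoidal coordinates for which the constant
$U_0$ is classical. By Lemmas \ref{lem:rat} and \ref{lem:alg},
$A^\dagger Q^2A$ is algebraic for $L_0$. As before, $Q^2$ is algebraic for $L$.

\subsection{Global form of the potential}
\label{sec:global}

Here we prove (b)$\Rightarrow$(c), in the notation of \S\,\ref{sec:alg}. By
Lemma \ref{lem:rat}(2) it is enough to show that $U$ is admissible if
$\dim G=1$, and is a soliton potential if $\dim G\ge2$.

\medskip\noindent
\underline{case 1} : $\deg_\theta U>0$ for some $\theta$.

Write $\bar U=r(x)e^{\omega x}$ and $z=e^{-\omega x/2}$. We claim that
$\cX\subset\C[z]$.

Let $Y\in\cX$ have a nonconstant leading term $b(x)e^{\nu x}$. By Lemma
\ref{lem:dom}, $(\bar U^{1/2}\partial)^j\bar Y$ is a nonzero constant for some
$j\ge1$. Hence $\nu=-\frac j2\omega$. Each of these $j$ steps acts on a term of
nonzero frequency, so it adds $\frac12\deg r$ to the degree in $x$. Thus
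$\deg b=-\frac j2\deg r$. Now consider
\begin{equation}
  \tilde Y\eqdef Y'^2-\nu^2Y^2\in\cX.
\end{equation}
If $b$ were not constant, $\tilde Y$ would have the leading term
$b'(b'+2\nu b)z^{2j}$. Its degree in $x$ is $2\deg b-1$, whereas the formula
just proved requires $2\deg b$. So every leading term in $\cX$ is a constant
multiple of some $z^j$, $j\ge0$.

Suppose that $Y\in\cX$ is not in $\C[z]$. After subtracting a constant and
rescaling, $\bar Y=z^j=e^{\nu x}$ with $j\ge1$. Let $w=b(x)e^{\mu x}$ be the
highest term of $Y$ outside $\C[z]$, and let $Y_1\in\C[z]$ be the sum of the
higher terms. Call $\theta(\nu-\mu)>0$ the gap of $Y$. Then
\begin{equation*}
  \tilde Y=(Y_1'^2-\nu^2Y_1^2)+2\nu z^j(w'-\nu w)+\text{lower terms}.
\end{equation*}
The first bracket lies in $z^{2j+1}\C[z]$. The next term is outside $\C[z]$,
because $b'+(\mu-\nu)b$ has the same degree as $b$ and $\theta(\mu)<0$. So
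$\tilde Y\notin\C[z]$, and its gap is smaller by at least
$\frac12\theta(\omega)$. Iteration contradicts the positivity of gaps, which
proves the claim.

Thus $\dim G=1$, $U\in\C(z)$ and $U=O(z^{-2})$ at $z=0$. If $U$ were unbounded
at $z=\infty$, the claim for $-\theta$ would make $X$ constant. A nonconstant
polynomial in $z$ is not even about any point, so all poles are apparent by
Lemma \ref{lem:pole}. Hence $U$ is admissible for $\eta=z$.

In the remaining cases we assume $\deg_\theta U\le0$ for all $\theta$.

\medskip\noindent
\underline{case 2} : $\cR=\C[x]$.

Here $U$ is rational. For $k\ge3$ and $m\ge1$, no power of $x^{k/2}\partial$
kills $x^m$. So $U=O(x^2)$ by Lemma \ref{lem:dom} for the degree (ii). If all
poles are apparent, $U$ is admissible for $\eta=x$. Otherwise exactly one pole
is not apparent, because the polynomial $X$ has at most one centre of symmetry.
Put it at $0$. By Lemma \ref{lem:pole}, $U$ is admissible for $\eta=x^2$. In
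both cases $X$ is a polynomial in $\eta$.

\medskip\noindent
\underline{case 3} : $\cR=\C[z^{\pm1}]$, $z=e^{\omega x}$.

Here $U\in\C(z)$ is bounded at $z=0$ and $z=\infty$. If all poles are apparent,
$U$ is admissible for $\eta=z$. Otherwise put a non-apparent pole at $x=0$.
Then $U$ is even, so it is rational in $\eta=\cosh\omega x$. If $x_0$ is any
non-apparent pole, then $2x_0$ is a period of $X$ and $Z$. So
$e^{2\omega x_0}=1$, and $\eta(x_0)=\pm1$ is a zero of $p$. By Lemma
\ref{lem:pole}, $U$ is admissible.

\medskip\noindent
\underline{case 4} : $\dim G\ge2$.

Since $\Gamma\ne0$, we can fix $\theta_0$ such that $X$ or $Z$ has positive
degree. For small $\kappa$ its leading monomial has nonzero frequency. If
$\deg_{\theta_0,\kappa}U>0$ for arbitrarily small $\kappa$, the leading
monomial of $U$ is a multiple of $x^a$, and this contradicts Lemma
\ref{lem:dom}. So we can fix $\kappa$ with $\deg_{\theta_0,\kappa}U\le0$.

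Let $S_0,S_1,\ldots$ be the differential polynomials in $U$ defined in
\eqref{lenard}. Like $U$, they satisfy
\begin{equation}
  \deg_\theta S_j\le0\ \ (\text{all }\theta),\qquad
  \deg_{\theta_0,\kappa}S_j\le0.
  \label{Sdeg}
\end{equation}
We show that they have a common denominator in $\cR$.

Let $\varpi$ be an irreducible factor of the reduced denominator of $U$. It
does not divide $\varpi'$. Otherwise it would be an entire function of
exponential type without zeros, hence an exponential, which is a unit. The
hypersurface $\varpi=0$ in $G$ is irreducible of positive dimension. For $\tau$
on it, outside countably many proper subvarieties, $\varpi^\tau$ has a simple
zero at $x=0$ and the other irreducible factors of $U$ and of the $S_j$ do not
vanish at $\tau$. The orders of $U^\tau$ and $S_j^\tau$ at $x=0$ are then the
orders of $U$ and $S_j$ along $\varpi$.

The function $f^\tau$ is even exactly when $f^{\tau^2}(x)=f(-x)$. Imposed on
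both $X$ and $Z$, this determines $\tau^2$, so it holds for only finitely many
$\tau$. We choose $\tau$ to avoid these as well. The functions $X^\tau$ and
$Z^\tau$ satisfy closure relations for the potential $U^\tau$. By Lemma
\ref{lem:pole}, the pole of $U^\tau$ at $0$ is apparent. Lemma
\ref{lem:sol}(1) of the Appendix now bounds the power of $\varpi$ in the
denominator of $S_j$ independently of $j$.

Hence there is $0\ne\Theta\in\cR$ with $\Theta S_j\in\cR$ for all $j$. The
injective $\theta$ are dense, so by \eqref{Sdeg} the frequencies of
$\Theta S_j$ lie in the convex hull of those of $\Theta$ in
$\Gamma\otimes\mathbb{R}$. This leaves finitely many frequencies, and the
second inequality in \eqref{Sdeg} bounds the powers of $x$. So the $S_j$ are
linearly dependent.

On the elements with $\deg_{\theta_0,\kappa}\le0$, taking the term of degree
zero is a homomorphism to $\C$ that kills derivatives. By Lemma
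\ref{lem:sol}(2), $U$ is a soliton potential. Theorem \ref{thm1} is proved.

\subsection{Recurrence relations}
\label{sec:RR}

We prove Theorem \ref{thm2}. Suppose that \eqref{RR} holds for $n\ge K$.
Infinitely many eigenvalues occur, so (a) holds and $X$ satisfies a closure
relation.

Let $Y$ be $X'^2$ or $Z$. It is a polynomial in $L$ and $X$ that is quadratic
in $X$. So for $n=2Kd$ the functions $X^iY^j\phi_n$ with $i+j\le d$ lie in the
span of $\phi_0,\ldots,\phi_{4Kd}$. For large $d$ they are linearly dependent.
Hence $X'$ and $Z$, and therefore all derivatives of $X$ and $Z$, lie in an
algebraic extension of the field $\C(X)$. Together with $X$ and $Z$, these
derivatives generate the field of fractions of $\cR$. Thus
\begin{equation}
  \dim G=1,
  \label{dim1}
\end{equation}
and $U$ is admissible by \S\,\ref{sec:global}.

Suppose that $p_2=q_2=0$. Then we are in case 2, and by Lemma
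\ref{lem:rat}(3) a power of $\ad L$ kills $X$ and $X^2$. Let
$L\phi_n=\lambda\phi_n$ with $n\ge2K$. The functions $\phi_n$, $X\phi_n$,
$X^2\phi_n$ are sums of eigenfunctions and are killed by a power of
$L-\lambda$. So all three lie in the two-dimensional space $\ker(L-\lambda)$,
which is impossible for nonconstant $X$. Hence the pair $(\eta,U_0)$ is
non-degenerate.

Conversely, let $U$ be a rational extension of a non-degenerate pair. For
$n\in\Z$ put
\begin{equation}
  \lambda_n=2n\sqrt{q_2}\ \ (p_2=0),\qquad
  \lambda_n=p_2(n+\tfrac14)^2-q_2/p_2\ \ (p_2\ne0).
\end{equation}
These numbers are distinct, and
$C_K(s,\lambda_n)=\prod_{|j|\le K}(s-\lambda_{n+j})$. By \eqref{Q2},
multiplication by $Q^2$ maps $\ker(L-\lambda_n)$ into
$\bigoplus_{|j|\le K}\ker(L-\lambda_{n+j})$. Listing bases of these spaces in
the order $n=0,1,-1,2,-2,\ldots$ gives \eqref{RR}, with a larger $K$.

\subsection{Bound states}
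\label{sec:bound}

We prove Theorem \ref{thm3}. The $\phi_n$ can be taken real, and $X$ is
analytic on $I$ because $\phi_0$ has no zeros. Treating the real and imaginary
parts separately, we may assume that $X$ is real. All the results above apply.
The span $\cV$ of the $\phi_n$ is stable under $L$ and $X$. So
$\cX_1\eqdef\{Y\in\cX:Y\cV\subset\cV\}$ is an algebra that contains $X$, $Z$
and is stable under $Y\mapsto Y'^2$.

\medskip\noindent
\underline{first step} : finite endpoints.

Let $0$ be an endpoint, with $I$ on its right. If it is a non-apparent pole,
then $X$, $Z$ and $U$ are even. If it is an apparent pole, square integrability
makes each $\phi_n$ a multiple of a Frobenius solution \eqref{frob}. At a
regular point the boundary condition does the same, either with $g=1$, or with
$g=0$ and a fixed value of $a_1$. In these cases \eqref{order} applies to
$Y\phi_0$ for $0\ne Y\in\cX_1$, so $Y$ has even order. By Lemma
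\ref{lem:even}, $X$, $Z$ and $U$ are again even.

Since $\cH$ is bounded below, $U=g(g-1)x^{-2}+O(1)$ with real $g\ge\frac12$.
We claim that $\phi_0$ is $x^g$ or $x^{1-g}$ times an even function that is
holomorphic and nonzero at $0$. For $g\ge\frac32$, square integrability gives
the first alternative.

For $\frac12\le g<\frac32$, each element of $\cV$ has the form
$x^ga(x^2)+x^{1-g}b(x^2)$, with $x^{1-g}$ replaced by $x^{1/2}\log x$ if
$g=\frac12$. The Wronskian of two elements tends to zero at $0$, since the
boundary conditions are separated. So the vectors $(a(0),b(0))$ are all
proportional to the vector $(\alpha,\beta)$ of $\phi_0$. Let $X-X(0)$ have
order $2j$. Up to a nonzero factor, the vector of
$L^j\bigl((X-X(0))\phi_0\bigr)\in\cV$ is
\begin{equation*}
  \bigl(\alpha\Lambda(g),\,\beta\Lambda(1-g)\bigr)\ \ (g>\tfrac12),\qquad
  \bigl(\alpha\Lambda(\tfrac12)+\beta\Lambda'(\tfrac12),\,
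  \beta\Lambda(\tfrac12)\bigr)\ \ (g=\tfrac12),
\end{equation*}
where $\Lambda(\sigma)=\prod_{i=1}^j(\sigma+2i-g)(\sigma+2i+g-1)$. Both
$\Lambda$ and $\Lambda'$ are positive for $\sigma\ge1-g$. Hence
$\alpha\beta=0$ in the first case and $\beta=0$ in the second, as claimed.
From now on $g>-\frac12$ denotes the actual exponent of $\phi_0$, and $h$ the
exponent at a second finite endpoint.

\medskip\noindent
\underline{second step} : the coordinate.

If $I$ is finite, take $I=(0,\frac\pi2)$. The exponential polynomials $X$ and
$Z$ are even about both ends, so they are polynomials in $\eta=\cos2x$, and $U$
is rational in $\eta$. Case 1 of \S\,\ref{sec:global} is excluded by evenness,
so $U$ is bounded at $\eta=\infty$.

Let $I$ be infinite. Since the spectrum is discrete, $U$ is not bounded near an
infinite endpoint. Suppose that $\cR=\C[e^{\pm\omega x}]$. As $X$ and $Z$ are
real, $\omega$ is real or imaginary. If it is imaginary, $U$ is periodic and
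hence bounded on $I$. If it is real, $U$ is bounded at one of $\pm\infty$ by
cases 1 and 3, and at both if $I$ is a half-line, by evenness. Both are
impossible, so $\cR=\C[x]$ by \eqref{dim1}. The rational function $U=O(x^2)$
must tend to $+\infty$ at each infinite endpoint, and it is even if $I$ is a
half-line. We can therefore normalize $U=x^2+O(1)$, with $I=\mathbb{R}$,
$\eta=x$ or $I=(0,\infty)$, $\eta=x^2$.

In all three cases $X$ is a polynomial in $\eta$, and each centre of symmetry
$x_0$ of $X$ is real. For a real polynomial this holds because $x_0$ is unique,
and in the trigonometric case because $2x_0$ is a period. As $U$ is regular on
$I$, non-apparent poles occur only at zeros of $p$. So $U$ is admissible for
$\eta$, and $U_0=\Phi''/\Phi+\text{const}$ with $\Phi$ as in \eqref{three}.

\medskip\noindent
\underline{third step} : the polynomials.

Let $P^0_k(\eta)$ be the Hermite, Laguerre or Jacobi polynomials for which the
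$\Phi P^0_k$ are an orthogonal basis of $L^2(I)$. Then
$L_0\Phi P^0_k=\mu_k\Phi P^0_k$ with $\mu_k\to-\infty$. The real polynomial
$\Xi$ has no zeros on the closure of $\eta(I)$. By the first step, the
$L$-stable space $\Phi\,\C[\eta,\Xi^{-1}]$ lies in the domain of $\cH$.

Multiplication by $\Xi$ belongs to $\cM$. Lemma \ref{lem:rat}(1) gives
$C_\ell(L,\mu_k)\,\Xi\Phi P^0_k=0$, and by self-adjointness
\begin{equation}
  C_\ell(-\mathcal{E}_n,\mu_k)\,\bigl(\phi_n,\Xi\Phi P^0_k\bigr)=0.
\end{equation}
Up to sign, $C_\ell$ is monic in each variable. So the matrix
$(\phi_n,\Xi\Phi P^0_k)$ has finitely many nonzero entries in each row and in
each column.

The function $\Xi\phi_n$ is square integrable, since $\phi_n$ has Gaussian
decay at infinite endpoints. The rows therefore give $\Xi\phi_n=\Phi P_n(\eta)$
with a polynomial $P_n$. The columns show that the span of the $P_n$ contains
$\Xi^2\C[\eta]$. Finally, $L$ multiplies the leading term of
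$\Phi\eta^k(1+O(\eta^{-1}))$ by a number depending only on $k$. So the degrees
of the $P_n$ are distinct, and every degree from $2\ell$ on occurs.
Theorem \ref{thm3} is proved.

\section{Summary and Comments}
\label{summary}

We have determined all analytic potentials with a closure relation of any
order, and all those whose eigenfunctions obey a recurrence relation \eqref{RR}
of any length. They are Darboux-Crum transforms of classical potentials. So the
scalar ad-conditions of \cite{reach,gr} have no solutions of a new kind. For
bound states, \eqref{RR} alone forces the eigenfunctions to be given by
classical or exceptional orthogonal polynomials. This is a converse of Favard
type for quantum mechanical systems.

Lemma \ref{lem:rat}(3) also describes all polynomials $X(\eta)$ with a closure
relation, with no assumption that the zeros of the Wronskian are simple. Let
$X$ have degree $K$, and let $\eta=x^2$ or $\cos2x$. The operator
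$(c_1\cdots c_K)\cdot X$ commutes with $L$ and with $x\mapsto-x$. It therefore
has even order and constant leading coefficient, and by induction on the order
it is a polynomial in $L$. This is a relation \eqref{CR} of order $2K$, as
conjectured in \cite{rr4} for the Laguerre and Jacobi types. For polynomial
eigenfunctions, the relation of order $2K+1$ is treated in \cite{reach,bgz}.

We have not treated the difference Hamiltonians of Wilson and Askey-Wilson
type. Nor have we described the initial data for which the $3+2M$ term
relations of \cite{rr1} generate orthogonal polynomials. Lemma \ref{lem:alg}
holds, with the same proof, for monic differential operators of higher order.
It would be interesting to know what replaces the reflections of Lemma
\ref{lem:pole} there.

\appendix
\section{A Criterion for Soliton Potentials}

There are differential polynomials $S_j$ in $U$ such that \cite{gd}
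\begin{equation}
  S_0=1,\qquad4S_{j+1}'=S_j'''-4US_j'-2U'S_j.
  \label{lenard}
\end{equation}
The following facts belong to the theory of the stationary KdV equations; see
\cite{guw,ek} for closely related statements. We prove them in the form used
above.

\begin{lem}\label{lem:sol}
{\rm(1)} At an apparent pole of index $m$, each $S_j$ has a pole of order at
most $2m$.

\noindent
{\rm(2)} Suppose that the $S_j$ are linearly dependent, and that the algebra
$\C[U,U',\ldots]$ has a homomorphism to $\C$ with $U\mapsto u$ and
$U^{(k)}\mapsto0$ for $k\ge1$. Then $U$ is a Darboux-Crum transform of the
constant $u$.
\end{lem}

\begin{proof}
(1) We show $S_j\in y^{-2m}\cQ_m$ by induction. For $U=m(m+1)y^{-2}$, the right
side of \eqref{lenard} sends $y^k$ to $(k-1)(k+2m)(k-2m-2)y^{k-3}$, which
vanishes for $k=1$ and $k=-2m$. Together with \eqref{DG}, this shows that the
polar part of $S_{j+1}'$ is odd and of order at most $2m+1$. Since $S_{j+1}$ is
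meromorphic, it lies in $y^{-2m}\cQ_m$.

(2) Let $\sum_{j=0}^{n+1}a_jS_j=0$ with $a_{n+1}=1$, and put
$F=\sum_{0\le i<j\le n+1}a_j\lambda^{j-1-i}S_i$. It is monic of degree $n$ in
$\lambda$, and \eqref{lenard} gives $F'''=4(U+\lambda)F'+2U'F$. So the left
side of the following identity is independent of $x$, and the homomorphism
evaluates it:
\begin{equation}
  F'^2-2FF''+4(U+\lambda)F^2=4(\lambda+u)f(\lambda)^2.
  \label{curve}
\end{equation}
Here $f$ is a monic polynomial of degree $n$. We show by induction on $n$ that
\eqref{curve} implies the assertion. For $n=0$ it says $U=u$.

Let $n\ge1$ and $f(\lambda_0)=0$. If $F(x,\lambda_0)\equiv0$, divide $F$ and
$f$ by $\lambda-\lambda_0$. Otherwise $F(x,\lambda_0)^{1/2}$ is an
eigenfunction with eigenvalue $\lambda_0$; let $\rho$ be its logarithmic
derivative. Denote the right side of \eqref{curve} by $w^2$. For generic
$\lambda$, the functions $\psi_\pm=F^{1/2}\exp\bigl(\pm\frac w2\int dx/F\bigr)$
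are eigenfunctions with product $F$ and squared Wronskian $w^2$.

The functions $(\partial-\rho)\psi_\pm$ are eigenfunctions for the Darboux
transform $\tilde U=U-2\rho'$. Their squared Wronskian is
$(\lambda-\lambda_0)^2w^2$, and their product is
\begin{equation*}
  \tilde F=\frac{(F'-2\rho F)^2-w^2}{4F}
  =\tfrac12F''-\rho F'+(\rho^2-U-\lambda)F.
\end{equation*}
The second form shows that $-\tilde F$ is monic of degree $n+1$ in $\lambda$.
The first shows that it is divisible by $(\lambda-\lambda_0)^2$. For any
product of two eigenfunctions with eigenvalue $\lambda$, the left side of
\eqref{curve} is their squared Wronskian. Hence $\tilde U$,
$-\tilde F/(\lambda-\lambda_0)^2$ and $f/(\lambda-\lambda_0)$ satisfy
\eqref{curve} with $n-1$ in place of $n$.
\end{proof}

\end{document}
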